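\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\EE}{E^{[\infty]}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\avec}{\mathfrak{a}_{\mathrm{vec},\mathbb{F}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lead}{lead}

\title[Full mad families from leading indices]{Full mad families of block subspaces from leading indices}
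\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a vector space of countably infinite dimension over a countable field. Answering a question of Smythe, Yung proved in $\ZFC$ that it carries a full maximal almost disjoint (mad) family of block subspaces. We give a short, self-contained proof. It rests on one elementary lemma: when a block sequence is chosen to avoid an almost disjoint family of size less than $\bb$, the minima of its supports can be confined to a set fixed in advance. The classical base tree on $\omega$ supplies these sets. The resulting family is also completely separable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a countable, possibly finite, field $\mathbb{F}$ and an $\mathbb{F}$-vector space $E$ of dimension $\aleph_0$. A family of infinite-dimensional subspaces of $E$ is \emph{almost disjoint} if any two of its members have finite-dimensional intersection, and \emph{mad} if it is maximal with this property. Mathias \cite{M77} showed that no infinite mad family of subsets of $\omega$ is analytic. Smythe \cite{S19} proved the analogue for those mad families of subspaces which are \emph{full}, a weak pigeonhole property taken from his local Ramsey theory \cite{S18} (see Definition \ref{def:full}). He constructed full mad families from $\mathfrak{p}=\cc$, and posed the following problem.

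\begin{prob}[Smythe \cite{S19}]
\label{prob:smythe}
Can a full mad family of subspaces be obtained in $\ZFC$ alone? Must every mad family of subspaces be full?
\end{prob}

Yung answered the first question. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Yung \cite{Y25}]
\label{thm:full}
Over every countable field, $E$ has an infinite mad family of block subspaces which is full.
\end{theorem}

By a second construction, Yung also obtained a completely separable family (see Definition \ref{def:cs}). In our approach one family has both properties.

\begin{theorem}
\label{thm:cs}
The family in Theorem \ref{thm:full} can be taken to be completely separable.
\end{theorem}

The proof in \cite{Y25} transfers to vector spaces the construction of a completely separable mad family on $\omega$ from $\mathfrak{s}\leq\mathfrak{a}$, due to Shelah \cite{Sh11} and Mildenberger--Raghavan--Stepr\=ans \cite{MRS14}. It uses the block-splitting families of Kamburelis--W\k{e}glorz \cite{KW96}, a splitting lemma and a diagonalisation theorem for subspaces which are positive with respect to an almost disjoint family, and the fact that an infinite-dimensional intersection of two block subspaces is a block subspace. It also uses the inequality $\operatorname{non}(\M)\leq\avec$ of Brendle--Garc\'ia \'Avila \cite{BG17} and Smythe \cite{S19}, where $\avec$ is the least size of an infinite mad family of block subspaces.

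We need none of these results. Call the minima of the supports of a block sequence its \emph{leading indices}. Block sequences with almost disjoint sets of leading indices span almost disjoint subspaces. Before choosing any vectors, we use the base tree of Balcar--Pelant--Simon \cite{BPS80} to reserve a set of leading indices for each step of the construction, so that each step conflicts with fewer than $\bb$ earlier steps. The remaining conflicts are resolved by vectors of the form $u+v$: the first summand provides a reserved leading index, and the second moves the vector out of the one earlier member that may be in the way. This is Lemma \ref{lem:avoid}. Together with the reduction to leading indices, it is what is new in the proof.

Several ingredients are borrowed. Spacing out vectors by a dominating function, and adding vectors in order to leave a subspace, are ideas from Smythe's proofs of lower bounds for $\avec$ \cite[Lemmas 2.3, 2.4 and Proposition 2.6]{S19}. Passing from a block sequence to its minima is familiar from the study of Hindman's theorem \cite{B87,BG17}. Arranging an almost disjoint family along a tree, so that only one branch matters at each step, goes back to Balcar--Do\v{c}k\'alkov\'a--Simon \cite{BDS84} and underlies \cite{Sh11,MRS14,Y25}. To secure fullness we follow \cite{Y25} in running through pairs $(B,Y)$ and adding infinitely many members at a time.

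The sections are arranged as follows.
\begin{enumerate}
\item[(\S\ref{sec:setup})] We fix notation and record three basic facts about block sequences.
\item[(\S\ref{sec:ad})] We define fullness and complete separability, and prove the main lemma.
\item[(\S\ref{sec:construction})] We recall the base tree theorem, with a proof, and deduce Theorems \ref{thm:full} and \ref{thm:cs}.
\item[(\S\ref{sec:remarks})] We comment on the scope of the argument.
\end{enumerate}

\section{Block sequences and leading indices}
\label{sec:setup}

\subsection{Notation}
Fix a basis $(e_n)_{n<\omega}$ of $E$. The \emph{support} $\supp(x)$ of $x=\sum_n\lambda_ne_n$ is the finite set $\{n:\lambda_n\neq0\}$. A \emph{block sequence} is a sequence $A=(a_n)_{n<\omega}$ of non-zero vectors, its \emph{terms}, such that $\max(\supp(a_n))<\min(\supp(a_{n+1}))$ for all $n$. Its terms are linearly independent, and their span $\spn{A}$ is called a \emph{block subspace}. The set of block sequences is denoted by $\EE$.

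\begin{notation}
Let $A,B\in\EE$ and $p<\omega$.
\begin{enumerate}
\item $A\leq B$ means that all terms of $A$ lie in $\spn{B}$, and $A\leq^*B$ means that all but finitely many do.
\item $\lead(A):=\{\min(\supp(a)) : a\text{ is a term of }A\}$.
\item $\pi_p:E\to E$ is the projection $\sum_n\lambda_ne_n\mapsto\sum_{n\leq p}\lambda_ne_n$.
\end{enumerate}
\end{notation}

An infinite-dimensional subspace contains a non-zero vector in the kernel of each $\pi_p$, so it contains a block subspace. We call $A,B\in\EE$ \emph{almost disjoint} if $\spn{A}\cap\spn{B}$ is finite-dimensional, and \emph{compatible} otherwise. Families of block subspaces will be presented as families of block sequences.

\subsection{Basic properties}

\begin{lemma}
\label{lem:basic}
Let $A,B\in\EE$.
\begin{enumerate}
\item If $A\leq B$, then $\lead(A)\subseteq\lead(B)$.
\item If $\lead(A)\cap\lead(B)$ is finite, then $A$ and $B$ are almost disjoint.
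\item If $p=\max(\supp(a))$ for a term $a$ of $A$, then $\pi_p$ maps $\spn{A}$ into $\spn{A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-zero $x\in\spn{B}$ has $\min(\supp(x))\in\lead(B)$, which gives (1). For the same reason, if $\lead(A)\cap\lead(B)\subseteq[0,p]$, then the finite-rank map $\pi_p$ is injective on $\spn{A}\cap\spn{B}$. This gives (2). In (3), $\pi_p$ sends each term of $A$ either to itself or to $0$.
\end{proof}

\section{Almost disjoint families of block subspaces}
\label{sec:ad}

\subsection{Fullness and complete separability}
We use the definitions of \cite{S19,Y25}. As in \cite{Y25}, the zero vector is ignored in an inclusion $\spn{C}\subseteq Y$ with $Y\subseteq E$.

\begin{definition}
\label{def:full}
For a mad family $\A\subseteq\EE$, put
\[
\HH(\A):=\{B\in\EE : B\text{ is compatible with infinitely many members of }\A\}.
\]
\begin{enumerate}
\item A set $Y\subseteq E$ is \emph{$\HH(\A)$-dense below} $B\in\HH(\A)$ if each $D\in\HH(\A)$ with $D\leq B$ has some $C\leq D$ with $\spn{C}\subseteq Y$.
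\item $\A$ is \emph{full} if, whenever $Y$ is $\HH(\A)$-dense below $B\in\HH(\A)$, some $C\in\HH(\A)$ satisfies $C\leq B$ and $\spn{C}\subseteq Y$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:cs}
Let $\A\subseteq\EE$ be almost disjoint. A subspace $U\subseteq E$ is \emph{$\A$-positive} if for each finite $\F\subseteq\A$ there is $B\in\EE$ with $\spn{B}\subseteq U\setminus\bigcup_{A\in\F}\spn{A}$. The family $\A$ is \emph{completely separable} if each $\A$-positive subspace contains $\spn{A}$ for some $A\in\A$.
\end{definition}

\subsection{Avoiding a small family with prescribed leading indices}
Recall that $\bb$ is the least size of an \emph{unbounded} subset of $\omega^\omega$, i.e.\ one whose members are not all eventually dominated by a single function. It is uncountable.

\begin{lemma}
\label{lem:avoid}
Let $\F\subseteq\EE$ be an almost disjoint family with $|\F|<\bb$, and let $B\in\EE$ satisfy $B\not\leq^*A$ for all $A\in\F$. Then for every infinite $X\subseteq\lead(B)$ there is $D\leq B$ such that $\lead(D)\subseteq X$ and $D$ is almost disjoint from every member of $\F$.
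\end{lemma}

\begin{proof}
Let $R$ be the set of terms of $B$ whose leading index lies in $X$. We first find infinite sets $P,Q$ of terms of $B$, with $P\subseteq R$, such that
\begin{equation}
\label{eq:PQ}
\text{for every $A\in\F$, at least one of $P\cap\spn{A}$ and $Q\cap\spn{A}$ is finite.}
\end{equation}
If $R\cap\spn{A}$ is finite for all $A\in\F$, take $P=Q=R$. Otherwise, fix $A'\in\F$ such that $P:=R\cap\spn{A'}$ is infinite, and let $Q$ be the set of terms of $B$ outside $\spn{A'}$. Then $Q$ is infinite because $B\not\leq^*A'$. Moreover $Q\cap\spn{A'}$ is empty, while for every other $A\in\F$ the set $P\cap\spn{A}$ is finite, being a linearly independent subset of $\spn{A'}\cap\spn{A}$.

For $A\in\F$, let $f_A(n)$ be the least $p\geq n$ of the form $\max(\supp(a))$ with $a$ a term of $A$. As $|\F|<\bb$, some $g\in\omega^\omega$ with $g(n)\geq n$ eventually dominates every $f_A$. Choose vectors $y_0,y_1,\dots$ alternately from $P$ and $Q$, starting with $P$, so that
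\[
g(n_j)<\min(\supp(y_{j+1})),\qquad\text{where } n_j:=\max(\supp(y_j)).
\]
Put
\[
D:=(y_{2k}+y_{2k+1})_{k<\omega}.
\]
Then $D\leq B$ and $\lead(D)\subseteq X$.

Fix $A\in\F$, and put $p_j:=f_A(n_j)$. By the choice of $g$ and by \eqref{eq:PQ}, there is $K\geq1$ such that:
\begin{enumerate}
\item $\max(\supp(y_j))\leq p_j<\min(\supp(y_{j+1}))$ for all $j\geq 2K-1$;
\item for all $k\geq K$, the vectors $y_{2k}$ and $y_{2k+1}$ do not both lie in $\spn{A}$.
\end{enumerate}
Suppose that $x=\sum_k\lambda_k(y_{2k}+y_{2k+1})$ lies in $\spn{A}$, and let $k\geq K$. By (1) and Lemma \ref{lem:basic}(3),
\[
\lambda_ky_j=\pi_{p_j}(x)-\pi_{p_{j-1}}(x)\in\spn{A}\qquad\text{for } j=2k,\ 2k+1.
\]
So $\lambda_k=0$ by (2). Hence $\spn{D}\cap\spn{A}$ has dimension at most $K$.
\end{proof}

\section{Construction of the mad family}
\label{sec:construction}

\subsection{Base trees}
This subsection concerns only the set $[\omega]^\omega$ of infinite subsets of $\omega$. We say that two such sets \emph{meet} if their intersection is infinite; almost disjoint and mad families of sets have their usual meaning. We need the following weak form of the base tree theorem (see also \cite[\S6]{B10}). The standard argument is included to keep the paper self-contained.

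\begin{lemma}[Balcar--Pelant--Simon \cite{BPS80}]
\label{lem:tree}
There are an ordinal $\kappa\leq\bb$ and almost disjoint families $\T_\xi\subseteq[\omega]^\omega$, for $\xi<\kappa$, such that:
\begin{enumerate}
\item if $\eta<\xi$, then each member of $\T_\xi$ meets at most one member of $\T_\eta$;
\item each $X\in[\omega]^\omega$ contains a member of some $\T_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an unbounded family $\{f_\xi:\xi<\bb\}$. We define mad families $\T_\xi$ recursively. Let $\D_\xi$ consist of the infinite sets which, for each $\eta<\xi$, are almost contained in a member of $\T_\eta$. If some infinite set has no subset in $\D_\xi$, stop. Otherwise, Zorn's lemma gives a mad family $\M_\xi\subseteq\D_\xi$ of sets whose increasing enumerations dominate $f_\xi$. At most $\cc$ sets $X$ meet $\cc$ many members of $\M_\xi$, so we may assign to them pairwise distinct $M_X\in\M_\xi$ such that $M_X$ meets $X$. Obtain $\T_\xi$ from $\M_\xi$ by splitting each $M_X$ into two infinite pieces, one of them contained in $X$. Since $\T_\xi\subseteq\D_\xi$, (1) holds.

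The recursion stops at some $\kappa\leq\bb$, since for $\{x_0<x_1<\cdots\}\in\D_\bb$ the function $n\mapsto x_{2n}$ would eventually dominate every $f_\xi$. Fix an infinite $Z$ with no subset in $\D_\kappa$. Clearly $\kappa>0$. No sequence $(\xi_n)_{n<\omega}$, with or without repetitions, is cofinal in $\kappa$. Otherwise we could choose infinite sets $Z\supseteq Z_0\supseteq Z_1\supseteq\cdots$ with $Z_n$ inside a member of $\T_{\xi_n}$, and an infinite subset of $Z$ almost contained in every $Z_n$ would lie in $\D_\kappa$.

Let $X\subseteq Z$ be infinite. Every infinite subset of $X$ lies outside $\D_\kappa$, so by maximality it meets two members of some $\T_\xi$. Starting from $X_\emptyset:=X$, we can thus choose infinite sets $X_s$ and ordinals $\xi_s<\kappa$, for $s\in2^{<\omega}$, such that $X_{s^\frown0},X_{s^\frown1}\subseteq X_s$ lie inside different members of $\T_{\xi_s}$. Take $\xi<\kappa$ above all the $\xi_s$. For $r\in2^\omega$, let $N_r\in\M_\xi$ meet some infinite set which is almost contained in every $X_{r\restriction n}$. No member of $\M_\xi$ meets both $X_{s^\frown0}$ and $X_{s^\frown1}$, so the $N_r$ are pairwise distinct. Hence $X$ meets $\cc$ many members of $\M_\xi$, and therefore contains a member of $\T_\xi$.

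To finish, discard the sets not contained in $Z$, and identify $Z$ with $\omega$.
\end{proof}

\begin{corollary}
\label{cor:reserve}
Let $X_i\in[\omega]^\omega$ for $i\in I$, where $|I|\leq\cc$. There are infinite sets $t_i\subseteq X_i$ and a well-ordering $\prec$ of $I$ such that each $t_i$ meets $t_j$ for fewer than $\bb$ indices $j\prec i$.
\end{corollary}

\begin{proof}
Each $X_i$ has $\cc$ pairwise almost disjoint infinite subsets, so it contains $\cc$ members of $\bigcup_{\xi<\kappa}\T_\xi$. We may therefore choose pairwise distinct $t_i\subseteq X_i$ with $t_i\in\T_{\xi_i}$ for some $\xi_i<\kappa$. Well-order $I$ so that $i\mapsto\xi_i$ is non-decreasing. The set $t_i$ meets no other member of $\T_{\xi_i}$, and at most one member of each earlier level. So it meets $t_j$ for at most $|\xi_i|<\bb$ indices $j\prec i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}

\begin{proof}
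Let $I:=\EE\times\mathcal{P}(E)$, which has size $\cc$ as $E$ is countable. Apply Corollary \ref{cor:reserve} to the sets $X_{(B,Y)}:=\lead(B)$, obtaining $(t_i)_{i\in I}$ and $\prec$. By recursion along $\prec$, we define countable sets $\A_i\subseteq\EE$ such that $\bigcup_{j\preceq i}\A_j$ is almost disjoint and $\lead(A)\subseteq t_i$ for all $A\in\A_i$.

Consider the step $i=(B,Y)$. If $B\leq^*A$ for some $A\in\bigcup_{j\prec i}\A_j$, put $\A_i:=\emptyset$. Otherwise, call the step \emph{active} and proceed as follows.
\begin{enumerate}
\item The family $\F:=\bigcup\{\A_j : j\prec i\text{ and $t_j$ meets $t_i$}\}$ has size less than $\bb$. By Lemma \ref{lem:avoid}, choose $D_i\leq B$ with $\lead(D_i)\subseteq t_i$ which is almost disjoint from every member of $\F$. By Lemma \ref{lem:basic}(2), $D_i$ is also almost disjoint from all other members of $\bigcup_{j\prec i}\A_j$.
\item If there is $C\leq D_i$ with $\spn{C}\subseteq Y$, let $C_i$ be such a $C$. If not, let $C_i:=D_i$.
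\item Partition $C_i$ into infinitely many infinite subsequences, and let $\A_i$ be the set of these subsequences.
\end{enumerate}
The members of $\A_i$ are pairwise almost disjoint and lie below $D_i$, so by (1) and Lemma \ref{lem:basic}(1) the requirements are preserved.

The family $\A:=\bigcup_{i\in I}\A_i$ is almost disjoint, and it is infinite because the first step is active. Looking at the step $(B,\emptyset)$, we see that
\begin{equation}
\label{eq:dichotomy}
\text{for every $B\in\EE$ there is $A\in\A$ with $B\leq^*A$ or $A\leq B$.}
\end{equation}
In both cases $B$ is compatible with $A$. Since every infinite-dimensional subspace contains a block subspace, $\A$ is mad.

Now let $Y$ be $\HH(\A)$-dense below $B\in\HH(\A)$, and put $i:=(B,Y)$. If $B\leq^*A$ for some $A\in\A$, then $\spn{A}\cap\spn{B}$ has finite codimension in $\spn{B}$, so $B$ is compatible with no other member of $\A$. This contradicts $B\in\HH(\A)$, and hence the step $i$ is active. Both $C_i$ and $D_i$ lie above the infinitely many members of $\A_i$, so both belong to $\HH(\A)$. As $D_i\leq B$, density gives some $C\leq D_i$ with $\spn{C}\subseteq Y$. Therefore $\spn{C_i}\subseteq Y$ by (2). Since $C_i\in\HH(\A)$ and $C_i\leq B$, the family $\A$ is full.
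\end{proof}

\subsection{Complete separability}

\begin{proof}[Proof of Theorem \ref{thm:cs}]
Let $\A$ be the family just constructed, and let $U$ be an $\A$-positive subspace. By \eqref{eq:dichotomy}, it suffices to find $B\in\EE$ such that $\spn{B}\subseteq U$ and $B\not\leq^*A$ for all $A\in\A$. Take any $B_0\in\EE$ with $\spn{B_0}\subseteq U$. If $B_0$ does not work, then $B_0\leq^*A'$ for some $A'\in\A$, and positivity gives $B_1\in\EE$ with $\spn{B_1}\subseteq U\setminus\spn{A'}$. Let $B$ be a block sequence whose terms come alternately from $B_0$ and $B_1$, so that $\spn{B}\subseteq U$. Infinitely many terms of $B$ lie outside $\spn{A'}$, so $B\not\leq^*A'$. Infinitely many lie inside $\spn{A'}$, so $B\not\leq^*A$ for every other $A\in\A$, by almost disjointness.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

The argument does not produce a completely separable mad family on $\omega$, because Lemma \ref{lem:avoid} has no counterpart for sets. If a reserved set lies inside an earlier member of the family, then so do all its subsets. A vector, in contrast, can be moved out of a subspace without changing its leading index.

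The set $Y$ enters the construction only through the choice of $C_i$ from $\{C:\spn{C}\subseteq Y\}$. Any $\cc$ subsets of $\EE$ can be treated in the same way. For instance, one can arrange the following for every projective $\D\subseteq\EE$ and $B\in\HH(\A)$: if each $D\leq B$ in $\HH(\A)$ lies above a member of $\D$, then $B$ lies above a member of $\D\cap\HH(\A)$.

Finally, our proof concerns a specially built family, and does not address the second question in Problem \ref{prob:smythe}.

\end{document}
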